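\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Int}{Int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Fixing a hole, one layer at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conlon and Lim that every finite subset of $\RR^d$ in general position extends to arbitrarily large sets in general position with no $C_d$-hole, where $C_d$ depends only on $d$. The proof stacks thin layers of increasing density, one through each of the given points. It improves the bound on $C_d$ from $d^{O(d^3)}$ to $d^{d+o(d)}$. A refinement in the plane gives the optimal value $C_2=7$, which Conlon and Lim had left as an open problem.
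\end{abstract}

\section{Introduction}

A finite subset of $\RR^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. An \emph{$\ell$-hole} in such a set is a collection of $\ell$ of its points which are the vertices of a convex polytope with no point of the set in its interior. We say that $X$ \emph{surrounds} $y$ if $y\in\Int\conv X$, and that a set $T$ is \emph{$\ell$-hole-free} if any $\ell$ points of $T$ surround a point of $T$.

Strengthening the question behind the Erd\H{o}s--Szekeres theorem~\cite{ESz35}, Erd\H{o}s~\cite{E78} asked for which $\ell$ every large planar set in general position has an $\ell$-hole. The answer is $\ell\le 6$. Harborth~\cite{H78} found $5$-holes, Nicol\'as~\cite{N07} and Gerken~\cite{G08} found $6$-holes, and Horton~\cite{H83} built $7$-hole-free sets of every size. In $\RR^d$, Valtr~\cite{V92} constructed arbitrarily large $d^{d+o(d)}$-hole-free sets, a bound which Bukh, Chao and Holzman~\cite{BCH} lowered to $4^{d+o(d)}$.

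Conlon and Lim~\cite{CL} proved that one can even prescribe a finite part of such a set: every finite $S\subset\RR^d$ in general position has arbitrarily large $C_d$-hole-free supersets in general position, with $C_d=d^{O(d^3)}$ and $C_2=9$. They deduce this from the existence of hole-free perturbations of the grid $[n]^d$, whose construction, extending planar work of Valtr~\cite{V92-2}, has to control every lattice subspace at once. Our purpose is to give a short proof which uses no grid and yields a better bound.

\begin{thm}\label{thm:main}
Let $d\ge2$, let $p_1,\dots,p_{d-1}$ be the first $d-1$ primes and put
\[C_d=2^{d-1}(p_1\cdots p_{d-1}+4)-d-1=d^{d+o(d)},\]
so that $C_2=9$. Then every finite $S\subset\RR^d$ in general position is contained in arbitrarily large finite $C_d$-hole-free sets in general position.
\end{thm}

With one more idea, the same method gives the planar constant suggested in~\cite{CL}. By the theorem of Nicol\'as and Gerken, it is best possible.

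\begin{thm}\label{thm:seven}
Every finite $S\subset\RR^2$ in general position is contained in arbitrarily large finite $7$-hole-free sets in general position.
\end{thm}

The construction is as follows. Pass a horizontal hyperplane through each point of $S$ and, working upwards, lay a very thin hole-free layer along each hyperplane. Make each layer so dense that any $d+1$ points from earlier layers, together with any point from a later layer, surround one of its points. A hole whose highest vertex is in layer $t$ then has at most $d$ vertices below layer $t-1$, while thinness limits the number of vertices in layers $t-1$ and $t$. In the plane, this allows at most $2+3+3=8$ vertices.

To obtain a dense layer, we apply the theorem in dimension $d-1$ to a dense set and lift the result in the manner of Horton and Valtr. The lifting needs some arithmetic information, which we carry through the induction.

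\begin{defn}
A \emph{labelled set} is a finite set $P\subset\RR^d$ with an injection $\lambda:P\to\ZZ$. For integers $b$ and $q\ge1$, write $P[b,q]=\{x\in P:\lambda(x)\equiv b\pmod q\}$. We call $P$ \emph{$(n,M)$-mixed} if, for all $b$ and $q$, every $X\subseteq P[b,q]$ with $|X|>n$ surrounds a point of $P[b,qM]$.
\end{defn}

\begin{thm}\label{thm:mixed}
Let $d$, $M$ and $Q$ be positive integers, let $p_1,\dots,p_{d-1}$ be distinct primes not dividing $M$ and put $n=2^{d-1}(Mp_1\cdots p_{d-1}+4)-d-2$. For any finite $S\subset\RR^d$ in general position and any $r:S\to\ZZ$, there is an $(n,M)$-mixed labelled set $T\supseteq S$ in general position with $\lambda(s)\equiv r(s)\pmod Q$ for all $s\in S$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:mixed}]
Add as many points to $S$ as desired, keeping it in general position, and apply Theorem~\ref{thm:mixed} with $M=Q=1$. Taking $q=1$ in the definition shows that $T$ is $(n+1)$-hole-free, and $n+1=C_d$. The estimate $p_1\cdots p_{d-1}=d^{d+o(d)}$ follows from the prime number theorem.
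\end{proof}

The lifting step, with its use of one prime for each dimension and of the Chinese remainder theorem, is due in essence to Horton~\cite{H83} and Valtr~\cite{V92}. Our version follows the treatments in~\cite{BCH} and~\cite{CL}, and mixed sets are a variant of the good sets of the former and the well-spread sets of the latter. In the plane, Suk and Zhou~\cite{SZ} enlarge certain hole-free sets by placing a Horton set high above them. What we add is the stack of layers of increasing density and the induction on dimension that it permits.

We prove Theorem~\ref{thm:seven} in Section~\ref{sec:plane} and Theorem~\ref{thm:mixed} in Section~\ref{sec:high}. Section~\ref{sec:high} is self-contained, so a reader who wants only the theorem of Conlon and Lim, including $C_2=9$, may skip Section~\ref{sec:plane}. Both sections use the following conventions.

\medskip\noindent\textbf{Layers.}
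Let $d\ge2$ and call the last coordinate $h(x)$ of a point its \emph{height}. After an invertible affine transformation, we may assume that $S=\{s_1,\dots,s_m\}$ lies in the interior of a box $B=[0,1]^{d-1}\times[0,H]$ with $H\ge1$, and that $h(s_{i+1})\ge h(s_i)+2$ for all $i<m$. Let $\Pi_i$ be the horizontal hyperplane through $s_i$. We will choose finite sets $L_1,\dots,L_m$ in turn, the \emph{layers}, so that
\begin{itemize}
\item $s_i\in L_i\subset\Int B$ and every point of $L_i$ is at distance less than $1$ from $\Pi_i$;
\item $S\cup L_1\cup\dots\cup L_i$ is in general position.
\end{itemize}
Thus later layers lie at least $1$ above $\Pi_i$ and earlier layers at least $1$ below it. Note also that if $w\in B$ is at least $1$ above $\Pi_i$ and $x\in B$ is below $\Pi_i$, then the homothety with centre $w$ that takes $x$ to $\Pi_i$ has ratio between $1/H$ and $1$.

\medskip\noindent\textbf{Stability.}
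For finite sets $X$ and $Y$, the statement that $X$ surrounds a point of $Y$ survives small perturbations of the points. By compactness, so does the statement that $X\cup\{w\}$ surrounds a point of $Y$ for every $w$ in a fixed compact set. Hence, once a prospective layer satisfies finitely many such statements, we may perturb its points other than $s_i$ to achieve the general position required above.

\section{The planar case}\label{sec:plane}

Let $d=2$, and let $\Pi$ be a horizontal line through a point $s\in\Int B$. We first record the standard properties of Horton sets~\cite{H83,V92-2}. They are reproved below: this is Lemma~\ref{lem:lift} with $M=1$, $p=2$ and $n=3$, applied to $P$ with the labelling of Lemma~\ref{lem:line}.

\begin{lem}\label{lem:horton}
Any finite $P\subset\Pi\cap B$ containing $s$ has arbitrarily small perturbations $L$, fixing $s$, such that
\begin{enumerate}[label=(\alph*)]
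\item any four points of $L$, together with any $w\in B$ at distance at least $1$ from $\Pi$, surround a point of $L$;
\item any seven points of $L$ surround a point of $L$.
\end{enumerate}
\end{lem}

To get from $9$ to $7$, we choose $P$ to be very dense except for a small gap around each line spanned by the earlier layers.

\begin{lem}\label{lem:gaps}
Let $E\subset B$ be a finite set below $\Pi$ with $E\cup\{s\}$ in general position. Then there is a finite $P\subset\Pi\cap\Int B$ containing $s$ such that any four points of $E\cup P$, not all in $P$, together with any $w\in B$ at least $1$ above $\Pi$, surround a point of $E\cup P$.
\end{lem}

\begin{proof}
Identify $\Pi\cap B$ with $[0,1]$. Let $Z$ consist of $0$, $1$ and the points of $[0,1]$ that lie on a line through two points of $E$, so $s\notin Z$. For small $g>0$, deleting the open $g$-neighbourhood of $Z$ from $[0,1]$ leaves a finite union $F$ of closed intervals with $s\in F$. Let $P\subset F$ be a finite set containing $s$ and the endpoints of these intervals, such that consecutive points in the same interval are at most $g'\le g$ apart. Choosing first $g$ and then $g'$ small enough, we can ensure that
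\begin{enumerate}[label=(\roman*)]
\item every triangle spanned by $E$ has area greater than $2gH^2$;
\item if $u<v$ are consecutive in $P$ and the line through distinct $a,a'\in E$ does not pass between them, then the triangle $aa'u$ has area greater than $H^2(v-u)$.
\end{enumerate}
To see (ii), suppose first that $u=z-g$ and $v=z+g$ for some $z\in Z$. Then the line $aa'$ misses $z$, so, as $g\to0$, the area tends to a positive limit while $v-u\to0$. For all other pairs, $v-u\le g'$, and the area is bounded below independently of $g'$ because the line $aa'$ misses the compact set $F$.

Now let $X$ be the set of four points and suppose that $X\cup\{w\}$ surrounds no point of $E\cup P$. The polygon $K=\conv(X\cup\{w\})$ is two-dimensional and has points on both sides of $\Pi$, so the interior of the interval $I=K\cap\Pi$ lies in $\Int K$ and therefore misses $P$. It follows that $|I|\le2g$ and $|X\cap P|\le2$.

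Each horizontal chord of $K$ below $\Pi$ is mapped into $I$ by a homothety with centre $w$ and ratio at least $1/H$, so it has length at most $H|I|$. Hence every triangle spanned by $X$ has area at most $H^2|I|$, and (i) gives $|X\cap E|\le2$. Thus $X=\{a,a',u,v\}$, where $a,a'\in E$, the points $u<v$ are consecutive in $P$ and $I=[u,v]$. By (ii), the line $aa'$ passes between $u$ and $v$. But then the higher of $a$ and $a'$ is surrounded by the other three points of $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Since we may enlarge $S$, it suffices to find one $7$-hole-free superset in general position. Given $L_1,\dots,L_{i-1}$ with union $E$, apply Lemma~\ref{lem:gaps} with $\Pi=\Pi_i$ and $s=s_i$, perturb the resulting set $P$ by Lemma~\ref{lem:horton}, and then perturb it into general position. By stability, if the perturbations are small enough, we obtain a layer $L_i$ which satisfies (a), (b) and the conclusion of Lemma~\ref{lem:gaps}. That conclusion and (a) together show that
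\begin{enumerate}[label=(\alph*),start=3]
\item any four points of $L_1\cup\dots\cup L_i$, together with any $w\in B$ at least $1$ above $\Pi_i$, surround a point of $L_1\cup\dots\cup L_i$.
\end{enumerate}

Let $X$ be a set of seven points of $T=L_1\cup\dots\cup L_m$ and let $L_t$ be the highest layer meeting $X$. If $X\subseteq L_t$, apply (b). Otherwise, $X$ has either four points in $L_t$ and one in a lower layer, or four points in lower layers and one in $L_t$. We apply (a) with $i=t$ in the first case and (c) with $i=t-1$ in the second. In every case, $X$ surrounds a point of $T$.
\end{proof}

\section{Higher dimensions}\label{sec:high}

\subsection{Horton sets}

The induction starts from the following observation.

\begin{lem}\label{lem:line}
A finite subset of $\RR$, labelled from left to right by consecutive integers, is $(M+1,M)$-mixed for every $M\ge1$.
\end{lem}

\begin{proof}
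Given at least $M+2$ labels in the progression $b+q\ZZ$, at least $M$ consecutive terms of the progression lie strictly between the smallest and the largest. One of these terms is congruent to $b$ modulo $qM$.
\end{proof}

The next lemma lifts a mixed set by one dimension, at the cost of one prime. Here $d\ge2$ and $\Pi$ is a horizontal hyperplane.

\begin{lem}\label{lem:lift}
Let $n,M\ge1$, let $p$ be a prime not dividing $M$, let $P\subset\Pi\cap B$ be $(n,pM)$-mixed as a subset of $\Pi\cong\RR^{d-1}$ and let $s\in P$. Then $P$ has arbitrarily small perturbations $L$, fixing $s$ and keeping the labels, such that, for all $b$, $q$ and $X\subseteq L[b,q]$,
\begin{enumerate}[label=(\alph*)]
\item if $|X|>n$ and $w\in B$ is at distance at least $1$ from $\Pi$, then $X\cup\{w\}$ surrounds a point of $L[b,qM]$;
\item if $|X|>2n$, then $X$ surrounds a point of $L[b,qM]$.
\end{enumerate}
\end{lem}

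\begin{proof}
Write $\pi$ for the vertical projection onto $\Pi$. As $P$ is finite and $B$ is bounded, there is $\gamma\in(0,1)$ such that, whenever $Y\subseteq P$ surrounds $y\in P$ within $\Pi$,
\begin{equation}\label{eq:gamma}
y\in\gamma z+(1-\gamma)\conv Y\qquad\text{for every }z\in\Pi\cap B.
\end{equation}
Fix any $0<\eps<\gamma/4$. List all residue classes modulo $p,p^2,p^3,\dots$ as $R_1,R_2,\dots$, in order of non-decreasing modulus. Let $\chi_j(x)$ be $1$ if $\lambda(x)\in R_j$ and $0$ otherwise, and form $L$ by raising each $x\in P$ by
\[\sum_{j\ge1}\eps^j\bigl(\chi_j(x)-\chi_j(s)\bigr).\]
This fixes $s$ and moves each point by less than $2\eps$. If $x,x'\in L$ agree on $\chi_1,\dots,\chi_{j-1}$, then
\begin{equation}\label{eq:height}
\bigl|h(x)-h(x')-\eps^j(\chi_j(x)-\chi_j(x'))\bigr|\le2\eps^{j+1}.
\end{equation}
For $X\subseteq L$ with $|X|\ge2$, let $j(X)$ be the least $j$ for which $\chi_j$ is not constant on $X$. It exists because the labels are distinct.

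\begin{claim}
Let $X\subseteq L[b,q]$ with $|X|>n$, and let $j=j(X)$. Suppose that $\pi(w)\in B$ and that $w$ is at least $\eps^{j-1}/2$ below every point of $X$, or at least this far above every point of $X$. Then $X\cup\{w\}$ surrounds a point of $L[b,qM]$.
\end{claim}

To prove the claim, pick $u,v\in X$ with $\chi_j(u)=0$ and $\chi_j(v)=1$. We treat the case where $w$ is below $X$. The other follows by exchanging $u$ with $v$ and up with down.

Let $p^{k+1}$ be the modulus of $R_j$. By the minimality of $j$, the labels of $X$ are all congruent modulo $p^k$, and hence modulo $q'=\operatorname{lcm}(q,p^k)$. Since $\gcd(qM,p^{k+1})$ divides $q$ and $\lambda(u)\equiv b\pmod q$, the Chinese remainder theorem gives $b'$ with
\[b'\equiv b\pmod{qM}\qquad\text{and}\qquad b'\equiv\lambda(u)\pmod{p^{k+1}}.\]
Then $b'\equiv\lambda(u)\pmod{q'}$, so $X\subseteq L[b',q']$. As $P$ is $(n,pM)$-mixed, there is $y\in L[b',q'pM]$ such that $\pi(X)$ surrounds $\pi(y)$ within $\Pi$. Both $qM$ and $p^{k+1}$ divide $q'pM$, so $y\in L[b,qM]$ and $y$ agrees with $u$ on $\chi_1,\dots,\chi_j$.

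By~\eqref{eq:gamma} with $z=\pi(v)$ and with $z=\pi(w)$, the vertical line through $y$ contains points
\[y^+\in\gamma v+(1-\gamma)\conv X\qquad\text{and}\qquad y^-\in\gamma w+(1-\gamma)\conv X.\]
By~\eqref{eq:height}, $h(x)-h(y)$ is within $2\eps^{j+1}$ of $\eps^j\chi_j(x)$ for every $x\in X$. Taking $x=u$ also gives $h(w)-h(y)\le-\eps^{j-1}/2+2\eps^{j+1}$. Since $\eps<\gamma/4$, we conclude that
\[h(y^+)-h(y)\ge\gamma\eps^j-2\eps^{j+1}>0\qquad\text{and}\qquad h(y^-)-h(y)\le-\tfrac{\gamma}{2}\eps^{j-1}+\eps^j+2\eps^{j+1}<0.\]
So $y$ lies strictly between the points $y^-$ and $y^+$ of $\conv(X\cup\{w\})$. A supporting hyperplane of this convex hull at $y$ would therefore be vertical, which is impossible as $\pi(X)$ surrounds $\pi(y)$ within $\Pi$. Hence $X\cup\{w\}$ surrounds $y$, proving the claim.

Part (a) is immediate from the claim, since $L$ lies within distance $1/2$ of $\Pi$. For (b), let $i=j(X)$ and split $X$ into two non-empty parts according to the value of $\chi_i$. One part $X'$ has more than $n$ points, and $j(X')>i$. By~\eqref{eq:height}, any point $w$ of the other part is at least $\eps^i-2\eps^{i+1}\ge\eps^{j(X')-1}/2$ below all of $X'$, or this far above all of $X'$. So the claim applies to $X'$ and $w$.
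\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
We use induction on $d$. If $d=1$, then $n=M+1$. Insert extra points to the left of and between the points of $S$ so that, on numbering all points from left to right, each $s\in S$ has label congruent to $r(s)$ modulo $Q$. The resulting set is $(n,M)$-mixed by Lemma~\ref{lem:line}.

Now let $d\ge2$ and $p=p_{d-1}$. Let $n'$ be the value of $n$ for dimension $d-1$, with $pM$ in place of $M$ and the primes $p_1,\dots,p_{d-2}$. Then $n=2n'+d$. We will choose labelled layers $L_1,\dots,L_m$, with no label used twice and $\lambda(s_i)\equiv r(s_i)\pmod Q$, such that the following hold for all $i$, $b$ and $q$, where $E=L_1\cup\dots\cup L_{i-1}$.
\begin{enumerate}[label=(\alph*)]
\item If $X\subseteq L_i[b,q]$, $|X|>n'$ and $w\in B$ is at distance at least $1$ from $\Pi_i$, then $X\cup\{w\}$ surrounds a point of $L_i[b,qM]$.
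\item If $X\subseteq L_i[b,q]$ and $|X|>2n'$, then $X$ surrounds a point of $L_i[b,qM]$.
\item If $X\subseteq E[b,q]$, $|X|=d+1$ and $w\in B$ is at least $1$ above $\Pi_i$, then $X\cup\{w\}$ surrounds a point of $L_i[b,qM]$.
\end{enumerate}
Each of these amounts to finitely many statements, since $X$ has two distinct labels, which bounds $q$, and $b$ matters only modulo $qM$. Stability therefore applies to all three.

Suppose that $L_1,\dots,L_{i-1}$ have been chosen. Let $Q'$ be a common multiple of $Q$ and of the finitely many numbers $qM$ that can occur in (c). As $E$ is in general position, there is $\rho>0$ such that the convex hull of any $d+1$ points of $E$ contains an open ball of radius $\rho$. For $X$ and $w$ as in (c), shrink this ball towards $w$ until its centre lies on $\Pi_i$. This shows that $\conv(X\cup\{w\})$ contains an open ball of radius $\delta=\rho/H$ centred on $\Pi_i$.

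Choose a finite set $S'\subset\Pi_i\cap\Int B$, containing $s_i$ and in general position within $\Pi_i$, and assign to its points residues modulo $Q'$, with $s_i$ receiving $r(s_i)$. Take $S'$ so dense that every open ball of radius $\delta$ in $B$ centred on $\Pi_i$ contains points with all $Q'$ residues. By induction, $S'$ extends to a labelled set $P\subset\Pi_i$ which is $(n',pM)$-mixed within $\Pi_i$ and whose labels on $S'$ have the assigned residues. Delete the points of $P$ outside the convex set $\Int B$, and add the same large multiple of $Q'$ to every label so as to avoid the labels of $E$. Both operations leave $P$ mixed.

By the choice of $\delta$ and $Q'$, condition (c) holds with $P$ in place of $L_i$. Lemma~\ref{lem:lift} gives a perturbation of $P$ which fixes $s_i$, satisfies (a) and (b), and is small enough to preserve (c). A further small perturbation into general position gives the layer $L_i$.

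It remains to check that $T=L_1\cup\dots\cup L_m$ is $(n,M)$-mixed. Let $X\subseteq T[b,q]$ with $|X|>2n'+d$, and let $L_t$ be the highest layer meeting $X$. If $X$ has $d+1$ points in $L_1\cup\dots\cup L_{t-2}$, apply (c) with $i=t-1$ and $w\in X\cap L_t$. Otherwise, $X$ has more than $2n'$ points in $L_{t-1}\cup L_t$, where $L_0=\emptyset$. If they all lie in $L_t$, apply (b). If not, one of these two layers contains more than $n'$ points of $X$ and the other contains a point $w$ of $X$, so we can apply (a). In every case, $X$ surrounds a point of $T[b,qM]$.
\end{proof}

\section{Concluding remarks}

Our constant $C_d$ exceeds Valtr's general bound $2^{d-1}(p_1\cdots p_{d-1}+1)+1$ for the case $S=\emptyset$~\cite{V92} by less than $3\cdot2^{d-1}$. Its superexponential growth comes entirely from the product of primes. Bukh, Chao and Holzman~\cite{BCH} avoid this product by replacing residue classes with dyadic boxes, and it seems likely that their approach can be combined with layering to make $C_d$ exponential in $d$, though we have not pursued this. One may also ask whether prescribing $S$ ever costs anything: if $\RR^d$ contains arbitrarily large $\ell$-hole-free sets, is every finite set in general position contained in one? Theorem~\ref{thm:seven} shows that the answer is yes for $d=2$.

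The rapid growth in density from layer to layer means that our sets are far from evenly spaced. In particular, we do not recover the intermediate result of Conlon and Lim that $[n]^d$ has arbitrarily small hole-free perturbations, or its corollary on hole-free sets with a small ratio of largest to smallest distance. It would be interesting to know whether these also hold with the bound $d^{O(d)}$.

\end{document}
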